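\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\ra}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}

\title{\bf Equivariant Cyclic Cocycles as Traces\\ and the Pairing with K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neshveyev and Tuset that the
equivariant cyclic cohomology of a Hopf module algebra pairs with its
equivariant $K_0$- and $K_1$-groups. Equivariant cyclic cochains are graded
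traces on a crossed product, and equivariant endomorphisms commute with a copy
of the Hopf algebra in the matrices over this crossed product. These two
observations replace the equivariant part of the original argument. For
compact quantum group actions we also give direct proofs of the index formula,
of Julg's theorem and of the classification of equivariant vector bundles on
homogeneous spaces.
\end{abstract}

\section*{Introduction}

Index formulas in noncommutative geometry rest on the pairing between cyclic
cohomology and $K$-theory \cite{C}. On $q$-deformed spaces one needs an
equivariant form of this pairing, which is the central result of Neshveyev and
Tuset \cite{NT1}. For a module algebra $\cB$ over a Hopf algebra $\cH$ with
invertible antipode, they pair $HC^\bullet_\cH(\cB)$ with $K_0^\cH(\cB)$ and
$K_1^\cH(\cB)$, the values being invariant functionals on $\cH$. Our purpose is
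to prove this theorem more simply, in the same generality and with the same
formulas.

The cohomology theory is due to Akbarpour and Khalkhali \cite{AK}, who also
constructed an even pairing. Both \cite{AK} and \cite{NT1} make the matrices
over $\cB$ into an $\cH$-module algebra, and then verify that a twisted trace
map preserves invariance of cochains. In \cite{NT1} this verification is the
main computation, and in degree $n$ it takes $3n+7$ Sweedler indices. We need
neither step. Instead we use the fact that a trace, multiplied by an element of
the commutant of a subalgebra, is again a trace on that subalgebra. The
antipode then enters only through two short identities, neither of which
depends on the degree.

Several related ideas are known. Cyclic cocycles appear as graded traces
already in \cite{C}. Equivariant cochains are compared with cochains on
$\cB\rtimes\cH$ in \cite{AK,NT2,R}. Closest to our approach is the work of
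D'Andrea and Landi \cite{DL}, who describe even equivariant classes and their
Chern characters by means of a covariance relation of the form (\ref{cov})
below. What we add is to read this relation as commutativity in the crossed
product of the tensor algebra of $\cB$. The even and odd pairings, and the
invariance of their values, then follow together.

In Section~\ref{s1} we express the cochain conditions as trace identities. In
Section~\ref{s2} we prove the pairing theorem. We include the non-equivariant
homotopy argument, which is Connes' and which \cite{NT1} quotes, so the proof
uses only the definitions. In Section~\ref{s3} we extend the pairing to compact
quantum groups and derive the other results of \cite{NT1} listed in the
abstract. The arguments for these are largely adaptations of known ones, and
are credited where they occur.

\section{Cyclic cohomology}\label{s1}

\subsection{Equivariant cochains}

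Let $\cH$ be a Hopf algebra over $\mathbb C$ with counit $\eps$ and invertible
antipode $S$. We write $\Delta(\omega)=\omega_{(0)}\otimes\omega_{(1)}$, so that
\begin{equation}\label{anti}
S^{-1}(\omega_{(1)})\omega_{(0)}=\eps(\omega)1=\omega_{(1)}S^{-1}(\omega_{(0)}).
\end{equation}
Tensor products of right modules carry the diagonal action, and $\cH$ acts on
itself by $\eta\ra\omega=S^{-1}(\omega_{(0)})\eta\omega_{(1)}$. A functional $f$
on a module is \emph{invariant} if $f(r\ra\omega)=\eps(\omega)f(r)$. The
invariant functionals on $\cH$ form a space $R(\cH)$.

Fix a unital right $\cH$-module algebra $\cB$, and let $C^n_\cH(\cB)$ be the
space of invariant functionals on $\cH\otimes\cB^{\otimes(n+1)}$. The cyclic
operator and the cofaces $d_i\colon C^{n-1}_\cH(\cB)\to C^n_\cH(\cB)$ are
\begin{align*}
(tf)(\omega\otimes b_0\otimes\dots\otimes b_n)
 &=f(\omega_{(0)}\otimes b_n\ra\omega_{(1)}\otimes b_0\otimes\dots\otimes b_{n-1}),\\
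(d_if)(\omega\otimes b_0\otimes\dots\otimes b_n)
 &=f(\omega\otimes b_0\otimes\dots\otimes b_ib_{i+1}\otimes\dots\otimes b_n)
 \quad(i<n),
\end{align*}
and $d_n=td_0$. An $n$-cochain is \emph{cyclic} if $tf=(-1)^nf$. The cyclic
cochains form a complex under $\partial=\sum_i(-1)^id_i$, whose cohomology is
$HC^\bullet_\cH(\cB)$. (Over $\mathbb C$ this agrees with the definition by the
cyclic bicomplex.) For $\cH=\mathbb C$ we get ordinary cyclic cohomology.

\subsection{Cochains as traces}

The tensor algebra $\cT=\bigoplus_{k\ge0}\cB^{\otimes k}$ is an $\cH$-module
algebra. We write $\bar b$ for $b\in\cB$ regarded as an element of degree one.
Let $\Lambda$ be the crossed product of $\cT$ by $\cH$. It is the space
$\cH\otimes\cT$, multiplied according to the rule
\begin{equation}\label{cross}
x\omega=\omega_{(0)}(x\ra\omega_{(1)})\qquad(x\in\cT,\ \omega\in\cH).
\end{equation}
Its part of degree $k$ is $\Lambda_k=\cH\otimes\cB^{\otimes k}$, so an
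$n$-cochain is a functional on $\Lambda_{n+1}$.

\begin{lem}\label{traces}
{\rm(i)} A functional $f$ on $\Lambda_k$ is invariant if and only if
$f(\omega r)=f(r\omega)$ for all $\omega\in\cH$ and $r\in\Lambda_k$. In
particular, $R(\cH)$ is the space of traces on $\cH$.

{\rm(ii)} For $f\in C^n_\cH(\cB)$, $r\in\Lambda_n$ and $b\in\cB$ we have
$(tf)(r\bar b)=f(\bar br)$.
\end{lem}

\begin{proof}
By (\ref{cross}) the action on $\Lambda_k$ is
$r\ra\omega=S^{-1}(\omega_{(0)})r\omega_{(1)}$. Hence
$r\omega=(\omega_{(0)}r)\ra\omega_{(1)}$ by (\ref{anti}), and invariance gives
$f(r\omega)=f(\omega r)$. Conversely, the latter identity gives
$f(r\ra\omega)=f(\omega_{(1)}S^{-1}(\omega_{(0)})r)=\eps(\omega)f(r)$.
Part (ii) is the definition of $t$, rewritten using (\ref{cross}).
\end{proof}

\section{K-theory}\label{s2}

\subsection{Equivariant endomorphisms}

Let $X$ be a finite dimensional right $\cH$-module, with the action given by an
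antihomomorphism $\pi\colon\cH\to\End(X)$. Then $\sigma=\pi S^{-1}$ is a
homomorphism. A \emph{morphism} $X\otimes\cB\to X'\otimes\cB$ is a map
commuting with the right actions of $\cB$ and $\cH$. The endomorphisms of
$X\otimes\cB$ form a subalgebra $E_X\subset\End(X)\otimes\cB$. Its elements are
called $\cH$-invariant in \cite{NT1}.

Idempotents $p\in E_X$ and $q\in E_{X'}$ are equivalent if $p=xy$ and $q=yx$
for some morphisms $x$ and $y$. Their classes form a semigroup under direct
sum, with Grothendieck group $K_0^\cH(\cB)$. The abelian group $K_1^\cH(\cB)$
is generated by the isomorphism classes of invertible elements of the algebras
$E_X$, subject to
\begin{equation}\label{K1}
[uv]=[u]+[v],\qquad
\left[\begin{pmatrix}u_1&*\\0&u_2\end{pmatrix}\right]=[u_1]+[u_2].
\end{equation}
Here $u,v\in E_X$ and $u_i\in E_{X_i}$ are invertible, and the matrix lies in
$E_{X_1\oplus X_2}$.

For a matrix $a$ over $\cB$, we form $a\ra\omega$ and $\bar a$ entry by entry.
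Consider the homomorphism
$$
j\colon\cH\to\End(X)\otimes\Lambda,\qquad
j(\omega)=\sigma(\omega_{(1)})\otimes\omega_{(0)}.
$$

\begin{lem}\label{commute}
If $a\in E_X$, then $\bar a$ commutes with $j(\cH)$.
\end{lem}

\begin{proof}
Evaluating $a(z)\ra\omega=a(z\ra\omega)$ on $z\in X\otimes1$ gives
$\pi(\omega_{(0)})(a\ra\omega_{(1)})=a\pi(\omega)$. By (\ref{anti}), $\sigma$ is
the convolution inverse of $\pi$. Convolving with $\sigma$ on both sides, we get
\begin{equation}\label{cov}
(a\ra\omega_{(0)})\sigma(\omega_{(1)})=\sigma(\omega)a.
\end{equation}
Therefore
$\bar aj(\omega)=\omega_{(0)}(\bar a\ra\omega_{(1)})\sigma(\omega_{(2)})
=\omega_{(0)}\sigma(\omega_{(1)})\bar a=j(\omega)\bar a$.
\end{proof}

\subsection{The pairing}

For $f\in C^n_\cH(\cB)$, $\omega\in\cH$ and matrices
$a_i\in\End(X)\otimes\cB$, put
\begin{equation}\label{fomega}
f_\omega(a_0,\dots,a_n)=f\bigl(\Tr(j(\omega)\bar a_0\cdots\bar a_n)\bigr),
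\end{equation}
where $\Tr$ is the sum of the diagonal entries. When $a_i=T_i\otimes b_i$, this
equals
$$
f(\omega_{(0)}\otimes b_0\otimes\dots\otimes b_n)
\Tr(\pi S^{-1}(\omega_{(1)})T_0\cdots T_n).
$$
So (\ref{fomega}) is the expression
$(\Psi^nf)(\omega\otimes a_0\otimes\dots\otimes a_n)$ of \cite{NT1}, and the
following is the pairing theorem of that paper.

\begin{thm}\label{main}
For every $n\ge0$ there are biadditive pairings
$$
HC^{2n}_\cH(\cB)\times K_0^\cH(\cB)\to R(\cH),\qquad
HC^{2n+1}_\cH(\cB)\times K_1^\cH(\cB)\to R(\cH).
$$
For a cyclic cocycle $f$ of the appropriate degree, an idempotent $p\in E_X$
and an invertible $u\in E_X$, they are given by
\begin{align*}
\langle[f],[p]\rangle(\omega)&=f_\omega(p,\dots,p),\\
\langle[f],[u]\rangle(\omega)&=f_\omega(u^{-1}-1,u-1,\dots,u^{-1}-1,u-1).
\end{align*}
\end{thm}

From now on we regard $f_\omega$ as an ordinary cochain on $E_X$. The next
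lemma completes the equivariant part of the proof.

\begin{lem}\label{transfer}
The map $f\mapsto f_\omega$ commutes with $t$ and $\partial$, and
$f_{\omega\eta}=f_{\eta\omega}$ for all $\omega,\eta\in\cH$.
\end{lem}

\begin{proof}
The identities of Lemma~\ref{traces} extend to matrices once we apply $\Tr$.
Together with Lemma~\ref{commute} they give
$$
(tf)_\omega(a_0,\dots,a_n)
=f\Tr(\bar a_nj(\omega)\bar a_0\cdots\bar a_{n-1})
=f_\omega(a_n,a_0,\dots,a_{n-1})
$$
and, with $r=\bar a_0\cdots\bar a_n$,
$$
f\Tr(j(\omega)j(\eta)r)=f\Tr(j(\eta)rj(\omega))=f\Tr(j(\eta)j(\omega)r).
$$
By the definition of matrix multiplication the map commutes with $d_i$ for
$i<n$. Hence it also commutes with $d_n=td_0$.
\end{proof}

The remaining ingredient involves no Hopf algebra and goes back to \cite{C}.
For a cyclic cochain $\phi$ on a unital algebra $E$, put
$c(p)=\phi(p,\dots,p)$ in even degree and
$c(u)=\phi(u^{-1}-1,u-1,\dots,u^{-1}-1,u-1)$ in odd degree. A \emph{path} will
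mean a differentiable curve in a finite dimensional subspace of $E$. For a path
of invertible elements we require that the inverses form a path too.

\begin{lem}\label{paths}
If $\phi=\partial\psi$ with $\psi$ cyclic, then $c=0$. If $\partial\phi=0$,
then $c$ is constant along paths of idempotents, respectively of invertible
elements.
\end{lem}

\begin{proof}
Suppose $\phi$ has degree $2n$. If $\phi=\partial\psi$, then
$c(p)=\psi(p,\dots,p)$, which vanishes because $t\psi=-\psi$. Along a path of
idempotents we have $\dot p=[x,p]$ with $x=[\dot p,p]$. By cyclicity the
derivative of $c(p)$ is
$$
(2n+1)\phi([x,p],p,\dots,p)=(2n+1)(\partial\phi)(x,p,\dots,p).
$$

Suppose $\phi$ has degree $2n+1$. Adjoin a new unit $1^+$ to $E$, and extend
cyclic cochains by declaring them zero whenever an argument is $1^+$. This
commutes with $\partial$. Indeed, the coboundary of an extended cochain is
cyclic, and it vanishes when its second argument is $1^+$, since the first two
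terms cancel and the others contain $1^+$.

Put $w=1^++(u-1)$. Then $w^{-1}=1^++(u^{-1}-1)$ and
$c(u)=\phi(w^{-1},w,\dots,w^{-1},w)$. If $\phi=\partial\psi$, every term of this
expression has an argument $1^+$, so $c(u)=0$. Along a path, cyclicity shows
that the derivative of $c(u)$ is $n+1$ times
$$
-\phi(w^{-1}\dot ww^{-1},w,w^{-1},\dots,w)+\phi(w^{-1},\dot w,w^{-1},\dots,w).
$$
This equals $-(\partial\phi)(w^{-1},\dot ww^{-1},w,w^{-1},\dots,w)$, because all
the other terms of that coboundary have an argument $1^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{transfer}, both formulas define traces on $\cH$, that is,
elements of $R(\cH)$. By Lemmas~\ref{transfer} and~\ref{paths}, they depend only
on the class of $f$ and are constant along paths.

Fix $f$ and $\omega$, and let $c$ denote the value of either formula. On a
direct sum of modules $j(\omega)$ is block diagonal. So (\ref{fomega}) shows
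that the value of $c$ on a block triangular matrix is the sum of its values on
the diagonal blocks. This gives additivity on direct sums and the second
relation in (\ref{K1}). Also $c(0)=0$ in the even case and $c(1)=0$ in the odd
case.

Let $p=xy$ and $q=yx$ be equivalent idempotents. Replacing $x$ and $y$ by $pxq$
and $qyp$, we obtain a path of idempotents
$$
\begin{pmatrix}p\cos^2s&x\cos s\sin s\\ y\cos s\sin s&q\sin^2s\end{pmatrix},
\qquad 0\le s\le\pi/2,
$$
from $p\oplus0$ to $0\oplus q$. Hence $c(p)=c(q)$.

Let $u\in E_X$ and $v\in E_{X'}$ be invertible, and let
$g\colon X\otimes\cB\to X'\otimes\cB$ be an isomorphism. The path
$$
(u\oplus1)R_s(1\oplus v)R_{-s},\qquad
R_s=\begin{pmatrix}\cos s&-g^{-1}\sin s\\ g\sin s&\cos s\end{pmatrix},
\qquad 0\le s\le\pi/2,
$$
joins $u\oplus v$ to $ug^{-1}vg\oplus1$. Hence $c(u)+c(v)=c(ug^{-1}vg)$. For
$u=1$ this is invariance under isomorphism, and for $g=1$ it is the first
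relation in (\ref{K1}).
\end{proof}

Polynomial homotopies are paths, so the odd pairing is also invariant under
polynomial homotopy.

\section{Compact quantum groups}\label{s3}

\subsection{Extension of the pairing}

Let $(A,\Delta)$ be a reduced compact quantum group with Haar state $h$ and
Hopf algebra of matrix coefficients $\cA$. We use the standard Peter--Weyl
theory \cite{NT3}. The functionals $h(a\,\cdot\,a')$ with $a,a'\in\cA$ span an
algebra $\hA$, which is a direct sum of matrix algebras and separates the
points of $A$. Let $\alpha\colon B\to A\otimes B$ be a non-degenerate coaction
on a unital C$^*$-algebra. Put $b\ra\omega=(\omega\otimes\iota)\alpha(b)$, and
let $\cB$ be the span of $B\ra\hA$.

Theorem~\ref{main} holds for $\cH=\hA$ and non-degenerate modules $X$, with the
same proof. Indeed, every vector in $X$, $\cT$ or $\Lambda$ is fixed by a
central projection $e\in\hA$, and $\hat\Delta(\omega)(e\otimes1)$ and
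$\hat\Delta(\omega)(1\otimes e)$ lie in $\hA\otimes\hA$. In each Sweedler
expression above, all legs but at most one act on such vectors, so the sums are
finite. The elements of $\cT$ are now multipliers of $\Lambda$, and we never
needed a unit in $\Lambda$.

We treat a finite dimensional unitary corepresentation $V$ on $H_V$ as a matrix
over $A$. Subscripts indicate tensor factors, so $\Delta(V)=V_1V_2$. Up to
isomorphism the modules $X$ are the spaces $H_V$, with
$\pi(\omega)=\omega(V^*)$ and $\sigma(\omega)=\omega(V)$. The corresponding
coaction on columns $x\in H_V\otimes B$ is $\delta(x)=V_1^*\alpha(x)$. A matrix
$a$ over $B$ defines an equivariant map $H_V\otimes B\to H_W\otimes B$ exactly
when
\begin{equation}\label{inv}
\alpha(a)=W_1a_2V_1^*.
\end{equation}
Then $a=(h\otimes\iota)(W_1^*\alpha(a)V_1)$ has its entries in $\cB$. Thus
$E_V:=E_{H_V}$ is a C$^*$-subalgebra of $B(H_V)\otimes B$.

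\subsection{The index formula}

Consider an equivariant even $(2n+1)$-summable Fredholm module. So $\cB$ and
$\hA$ have $*$-representations by even operators on a Hilbert space $H$ with
grading $\gamma$, and $b\omega=\omega_{(0)}(b\ra\omega_{(1)})$. There is an odd
self-adjoint unitary $F$ commuting with $\hA$, and $db=[F,b]$ lies in the
Schatten class $\mathcal L^{2n+1}$. The Chern character is
$$
\phi_F(\omega\otimes b_0\otimes\dots\otimes b_{2n})
=\tfrac{(-1)^n}{2}\Tr(\gamma F\omega\,db_0\cdots db_{2n}).
$$
The assignments $\omega\mapsto\omega$ and $\bar b\mapsto db$ represent
$\Lambda$ by operators commuting with $\gamma F$. So $\phi_F$ is invariant and
cyclic by Lemma~\ref{traces}. By the Leibniz rule, $\partial\phi_F$ is a
multiple of
$$
\Tr(\gamma F[\omega\,db_0\cdots db_{2n},b_{2n+1}])
=-\Tr(\gamma\,db_{2n+1}\,\omega\,db_0\cdots db_{2n}).
$$
This is zero, since conjugation by $F$ changes its sign.

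Let $p\in E_V$ be a projection. On $H_V\otimes H$ it commutes with
$J(\omega)=\sigma(\omega_{(1)})\otimes\omega_{(0)}$, by the computation in
Lemma~\ref{commute}. Put $p_\pm=\frac12(1\pm\gamma)p$. Let $N_+$ be the kernel
of $p_-Fp_+$ in the range of $p_+$, and $N_-$ the kernel of its adjoint in the
range of $p_-$.

\begin{thm}
We have $\langle[\phi_F],[p]\rangle(\omega)
=\Tr(J(\omega)|_{N_+})-\Tr(J(\omega)|_{N_-})$.
\end{thm}

\begin{proof}
We follow the argument of Avron, Seiler and Simon \cite{ASS}. Put $D=p-FpF$ and
$C=1-p-FpF$. Since $[F,p]=FD=-DF$, the left side equals
$\frac12\Tr(\gamma J(\omega)D^{2n+1})$. The operator $D$ is compact and
self-adjoint, $CD=-DC$, $C^2+D^2=1$, and both $C$ and $D$ commute with
$\gamma J(\omega)$.

For $0<\lambda<1$, the operator $C$ identifies the eigenspaces of $D$ for
$\lambda$ and $-\lambda$, so their contributions cancel. The operator $F$
exchanges the eigenspaces for $1$ and $-1$ and anticommutes with
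$\gamma J(\omega)$, so these two contribute equally. What remains is the trace
of $\gamma J(\omega)$ on
$\Ker(D-1)=\{\xi:p\xi=\xi,\ pF\xi=0\}=N_+\oplus N_-$.
\end{proof}

\subsection{Julg's theorem}

An equivariant Hilbert $B$-module is a Hilbert module $Y$ with a coaction
$\delta\colon Y\to A\otimes Y$ such that $\delta(yb)=\delta(y)\alpha(b)$,
$\langle\delta(y),\delta(y')\rangle=\alpha\langle y,y'\rangle$, and
$\delta(Y)(A\otimes1)$ spans a dense subspace. We call $Y$ \emph{finite} if it
is finitely generated over $B$. The next lemma is standard, and its proof is
the one in \cite{NT1}.

\begin{lem}\label{finite}
Every finite $Y$ is isomorphic to $p(H_V\otimes B)$ for some $V$ and some
projection $p\in E_V$.
\end{lem}

\begin{proof}
Slicing by $h$ shows that the vectors $(\omega\otimes\iota)\delta(y)$,
$\omega\in\hA$, span a dense subspace of $Y$. Each lies in a finite dimensional
non-degenerate $\hA$-submodule. Surjectivity of a map $B^m\to Y$ is an open
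condition, so one such submodule $H_V$ generates $Y$. Multiplication is then an
equivariant adjointable surjection $T\colon H_V\otimes B\to Y$. Its adjoint is
equivariant, because
$$
\langle\delta(x),\delta(T^*y)\rangle=\alpha\langle Tx,y\rangle
=\langle\delta(x),(1\otimes T^*)\delta(y)\rangle
$$
and the vectors $\delta(x)$ generate $A\otimes H_V\otimes B$. Hence
$v=T^*(TT^*)^{-1/2}$ is an equivariant isometry, and we take $p=vv^*$.
\end{proof}

Let $\cC=\cB\rtimes\hA$ be the algebraic crossed product. It is a dense
$*$-subalgebra of $B\rtimes\hat A$, with underlying space $\hA\otimes\cB$. As
in the usual proofs of Julg's theorem \cite{J}, we compare corners. To see that
they are complete we use Kaplansky's theorem \cite{K}: every submultiplicative
norm on $C(\Omega)$, with $\Omega$ compact Hausdorff, dominates the supremum
norm.

\begin{thm}
There are natural bijections between the isomorphism classes of finite
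equivariant Hilbert $B$-modules and the equivalence classes of each of the
following: projections in the algebras $E_V$; idempotent matrices over $\cC$;
projections in $K(\ell^2)\otimes(B\rtimes\hat A)$. In particular,
$$K_0^{\hA}(\cB)\cong K_0(\cC)\cong K_0(B\rtimes\hat A).$$
\end{thm}

\begin{proof}
The first bijection follows from Lemma~\ref{finite}. Let $e\in\hA$ be a central
projection and put $X=e\hA$. Multiplication identifies the module
$X\otimes\cB$ with $e\cC$, so $a\mapsto a(e\otimes1)$ is an algebra isomorphism
$\theta\colon E_X\to e\cC e$. It is bounded, being given by a fixed linear
expression in the matrix entries of $a$. Kaplansky's theorem, applied to
$C^*(1,a^*a)\subset E_X$, gives
$$
\|a\|^2=\|a^*a\|\le\|\theta(a^*a)\|\le\|\theta\|\,\|a\|\,\|\theta(a)\|.
$$
Thus $e\cC e$ is closed. As it is also dense in $e(B\rtimes\hat A)e$, we have
$E_X\cong e\cC e=e(B\rtimes\hat A)e$, compatibly with enlarging $e$.

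Every $H_V$ is a summand of some $(e\hA)^m$, and the corners $e\cC e$ exhaust
$\cC$. The remaining assertions follow by passing to the limit over $e$, since
classes of idempotents and of projections agree in a C$^*$-algebra and are
continuous under inductive limits.
\end{proof}

\subsection{Vector bundles on homogeneous spaces}

Let $P\colon A\to A_0$ be a surjective homomorphism onto a compact quantum
group, respecting the comultiplications. Put $\Delta_R=(\iota\otimes P)\Delta$,
$B=\{a\in A:\Delta_R(a)=a\otimes1\}$ and $\alpha=\Delta|_B$. For a finite
dimensional unitary corepresentation $Z$ of $A_0$, let
$$
\Ind Z=\{x\in H_Z\otimes A:Z_2\Delta_R(x)=x_1\},
$$
with coaction $\Delta$ and $B$-valued inner product $x^*y$. In \cite{NT1} the
next result is deduced from Julg's theorem and Takesaki--Takai duality. The
proof below is Frobenius reciprocity written in matrices. This point of view is
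known, see \cite{DY,D}.

\begin{thm}
Every finite equivariant Hilbert $B$-module is, in a unique way, a finite
direct sum of modules $\Ind Z$ with $Z$ irreducible. The classes of the latter
form a basis of the abelian group $K_0^{\hA}(\cB)$.
\end{thm}

\begin{proof}
For $x\in H_V\otimes A$ we have
$$
P(V)_2\Delta_R(V^*x)=V_1^*\Delta_R(x),\qquad
\Delta(V^*x)=V_2^*V_1^*\Delta(x).
$$
So $x\mapsto V^*x$ is an equivariant unitary from $H_V\otimes B$ onto
$\Ind P(V)$.

Write a matrix $a$ over $A$ as $WTV^*$. Condition (\ref{inv}) becomes
$\Delta(T)=T_2$. Applying $h\otimes\iota$, we see that this holds exactly when
$T$ is a scalar matrix. In that case the entries of $a$ lie in $B$ if and only
if $P(W)T=TP(V)$. Hence the morphisms $\Ind P(V)\to\Ind P(W)$ are precisely the
intertwiners $P(V)\to P(W)$. By Lemma~\ref{finite}, every finite module is
therefore $\Ind Z$ for a subcorepresentation $Z$ of some $P(V)$.

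Finally, every irreducible $Z$ occurs in some $P(V)$. Otherwise its
coefficients would be orthogonal, for the Haar state of $A_0$, to the dense
subspace $P(\cA)$, and hence to themselves. Thus $\Ind$ is an equivalence from
finite dimensional unitary corepresentations of $A_0$ to finite modules, and
the theorem follows from complete reducibility.
\end{proof}

\end{document}
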